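# Single-strip triangulations without matchings: a short proof in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gopi and Eppstein proved that every triangulated closed surface with $n$ triangles can be subdivided into a single strip of fewer than $3n/2$ triangles. Their proof rests on Petersen's theorem and on fast algorithms for perfect matching. We give a short, self-contained proof that uses one depth-first search and a sequence of majority votes. It takes deterministic $O(n)$ time on every surface, a bound they obtained only for the sphere.

## 1. The theorem and previous work

A *mesh* is a finite simplicial triangulation of a connected surface without boundary, orientable or not. It is given with its triangle adjacencies. A *strip* is a sequence of distinct triangles in which consecutive triangles share an edge. A strip of at least three triangles is *closed* if its last and first triangles also share an edge. To *bisect* an edge is to join its midpoint to the two opposite vertices. This adds two triangles and leaves the shape of the surface unchanged.

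**Theorem.** *Given a mesh with $n$ triangles, one can find in deterministic $O(n)$ time a subdivision with fewer than $3n/2$ triangles, together with a closed strip containing all of them. The subdivision is obtained by bisecting edges of the input. The constant in the running time does not depend on the surface.*

### Previous results

Gopi and Eppstein [7, Theorem 1] proved this with running time $O(n\log^3 n\log\log n)$ in general and $O(n)$ for the sphere. They contract the 3-cycles of the dual graph, find a perfect matching by an algorithmic form of Petersen's theorem, and undo the contractions. The unmatched edges form at most $n/4$ cycles, which they merge by bisections.

The difficulty lies in the matching step, for which they cite two algorithms of Biedl, Bose, Demaine and Lubiw [1]. One is for general graphs and uses a fully dynamic 2-edge-connectivity structure, with a speedup due to Thorup. The other is for planar graphs.

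Diks and Stańczyk [4] improved the general matching step to $O(n\log^2 n)$. Gawrychowski and Wasylkiewicz [6] improved it to $O(n\log n)$ by implementing Frink's proof of Petersen's theorem with link-cut trees. Substituting [6] into [7] gives the simplest and fastest earlier proof that I know for general surfaces. It still needs the separate planar algorithm to obtain linear time on the sphere.

Constants below $3/2$ can be obtained from stronger and slower 2-factor algorithms, such as the $O(n^3)$ algorithm of [2]. We do not try to improve the constant.

### What is new

We prove the theorem without matchings, graph reductions, dynamic graph data structures or a planar special case. The only outside fact we use is the basic property of depth-first search: every non-tree edge joins a vertex to one of its descendants.

The starting point is that a lone triangle can be merged into a strip at the same cost as a whole cycle. So the cycles need not cover the dual graph, and the following statement suffices.

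**Proposition.** *Let $G$ be a connected cubic graph with $n$ vertices in which every edge lies on a cycle. In $O(n)$ time one can partition its vertices into at most $(n+2)/4$ parts, each a cycle of $G$ or a single vertex.*

To my knowledge, the voting argument that proves the Proposition is new, as is the linear time bound in the Theorem for arbitrary surfaces.

Several ingredients are borrowed, and all are proved below.

- Merging cycles by bisection is from [7].
- Our ears are Schmidt's chain decomposition [9].
- Processing ears in reverse and choosing between two complementary edge sets is the ear induction used for $T$-joins by Frank and by Sebő and Vygen; see [10, §2.1].
- Partitions into cycles and single vertices [5], and the count of back edges in a cubic graph [8], [3, §3.1], are familiar from the graphic travelling salesman problem.

## 2. Proof of the Proposition

We construct an edge set $F$ that has even degree at every vertex. As $G$ is cubic, the components of $(V(G),F)$ are cycles and single vertices. We start with at most $n/2-1$ coins and charge two coins to every component but one.

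### The tree and the coins

Take a depth-first search tree with root $r$, drawn with $r$ at the top, so that *higher* means of smaller depth. For $v\ne r$, let $e_v$ be the edge from $v$ to its parent. Each non-tree edge, or *back edge*, joins its *upper end* to a descendant. A cycle that enters a subtree must also leave it, so:

> $(*)$ Every cycle through $e_w$ contains a back edge joining the subtree of $w$ to a proper ancestor of $w$.

**Put a coin on each vertex other than $r$ that is the upper end of a back edge.** We need two facts.

**(a) There are at most $n/2-1$ coins.** There are $3n/2-(n-1)=n/2+1$ back edges. By $(*)$, the subtree of each child of $r$ sends a back edge to $r$. Since $r$ has degree three, it has one child and is the upper end of two back edges.

**(b) A highest vertex $v$ of a cycle avoiding $r$ starts with a coin.** The cycle leaves $v$ downwards. If it does so along a back edge, we are done. If it does so along a tree edge $e_w$, then the ancestor given by $(*)$ lies on the cycle, so it must be $v$.

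### The ears

Mark $r$. Take the back edges in order of their upper ends, highest first. For each one, walk down it and then climb the tree, stopping on arrival at a marked vertex. This walk is an *ear*. Mark the vertices it passed through, and call them its *inner vertices*. An ear may be a single edge with no inner vertices.

Every $v\ne r$ is marked by an ear that begins strictly above $v$. Indeed, by $(*)$, some back edge joins the subtree of $v$ to a proper ancestor of $v$. When the first such edge is taken, no ear has yet entered that subtree, so its ear climbs through $v$.

In particular, both ends of an ear are marked before the ear is traced. The edge $e_v$ is used exactly once, by the ear that marks $v$. Hence the ears $P_1,\dots,P_m$, numbered in order of construction, partition the edges of $G$. Since $G$ is cubic, we obtain:

**(c) Each $v\ne r$ is an inner vertex of exactly one ear $P_i$, and $e_v\in P_i$. The third edge at $v$ belongs to an ear $P_j$ with $j>i$ that begins or ends at $v$.**

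### The votes

Start with $F=\emptyset$ and process the ears in the order $P_m,\dots,P_1$. When we reach an ear $P$, the third edge at each of its inner vertices has already been decided, by (c). Once we decide whether the first edge of $P$ is in $F$, requiring even degree at the inner vertices forces each later edge in turn. Reversing the first decision reverses them all.

So there are two *candidates* for $F\cap P$, and each edge of $P$ lies in exactly one of them. **A coin on an inner vertex $v$ of $P$ votes for the candidate containing $e_v$.**

- If one candidate has a strict majority, choose it, and move one coin that voted for it to the last vertex of $P$.
- If the vote is tied, possibly 0–0, choose the candidate containing the last edge of $P$.

In either case, discard each outvoted coin together with one unmoved coin that voted for the chosen candidate. There are enough of these, because a coin is moved only when the majority is strict. By (a), at most $(n-2)/4$ coins are outvoted during the whole process.

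At the end, $F$ has even degree at every $v\ne r$. It also has even degree at $r$, because the sum of all degrees is even.

### The count

Let $v$ be a highest vertex of a component of $(V(G),F)$ that does not contain $r$. We claim that a coin was outvoted at $v$. Since $e_v\notin F$, it suffices to show that $v$ held a coin when the ear containing $e_v$ was processed. No coin leaves $v$ before that moment, so we may assume that $v$ did not start with one.

Then $v$ is isolated in $F$, by (b). Also, no ear begins at $v$, since ears begin at upper ends of back edges. By (c), the third edge at $v$ is therefore the last edge of an ear that ends at $v$ and was processed earlier. This edge is not in $F$, so the vote on that ear was not tied. Hence a coin was moved to $v$, which proves the claim.

The number of components is thus at most
$$1+\frac{n-2}{4}=\frac{n+2}{4}.$$

The depth-first search and a bucket sort of the back edges take $O(n)$ time. Tracing an ear and holding its vote take time proportional to its length, and these lengths sum to $3n/2$. ∎

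## 3. Proof of the Theorem

The *dual graph* $G$ of the mesh has a vertex for each triangle and an edge for each pair of triangles sharing a mesh edge. It is connected and cubic. Each of its edges lies on a cycle, namely the cycle of triangles around an endpoint of the corresponding mesh edge.

Call a closed strip or a single triangle a *loop*. The Proposition partitions the triangles into $k\le (n+2)/4$ loops.

**One bisection merges two adjacent loops.** Let $A=pqa$ and $B=pqb$ be triangles in different loops. Bisect $pq$ at its midpoint $x$. This replaces $A$ and $B$ by
$$A_p=pxa,\qquad A_q=qxa,\qquad B_p=pxb,\qquad B_q=qxb.$$
The loop of $A$ becomes a strip from $A_p$ to $A_q$, as follows.

- If the loop is $A$ alone, take $A_p,A_q$, which share the edge $xa$.
- Otherwise the loop crosses $pa$ and $qa$, since it does not cross $pq$. Start at $A_p$, cross $pa$, follow the loop, and finish by crossing $qa$ into $A_q$.

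In the same way, the loop of $B$ becomes a strip from $B_q$ to $B_p$. Joining the two strips across $qx$ and $px$ gives one closed strip. No other loop changes.

**Merging all the loops.** Choose $k-1$ edges of $G$ that connect the $k$ loops into a tree, and bisect the corresponding mesh edges one at a time. Each bisection leaves all other mesh edges intact and keeps the pieces of each original loop together. Since the chosen edges form a tree, each bisection joins two different current loops. We end with a single closed strip containing all the triangles, and their number is
$$n+2(k-1)\;\le\; n+\frac{n-2}{2}\;<\;\frac{3n}{2}.$$

**Running time.** A graph search finds the $k-1$ edges in $O(n)$ time. Represent the loops by flagging the mesh edges they cross. Each merge then changes a constant number of triangles and flags, and the final strip is read off by following the flags. ∎

**Remark on the additive constant.** The theorem of [7] asks for a strip with fewer than $3n/2$ triangles, and its proof gives a closed strip with at most $3n/2-2$. Our closed strip has at most $n+2\lfloor (n-2)/4\rfloor$ triangles. This is $3n/2-2$ when $4\mid n$, and $3n/2-1$ otherwise. If the strip need not be closed, the last bisection can be omitted: traverse one loop so as to end at $A$, and then the other starting from $B$. This gives at most $\max(n,\,3n/2-3)\le 3n/2-2$ triangles for every mesh.

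## References

1. T. Biedl, P. Bose, E. Demaine and A. Lubiw. Efficient algorithms for Petersen's matching theorem. *J. Algorithms* 38 (2001), 110–134.
2. S. Boyd, S. Iwata and K. Takazawa. Finding 2-factors closer to TSP tours in cubic graphs. *SIAM J. Discrete Math.* 27 (2013), 918–939.
3. S. Boyd, R. Sitters, S. van der Ster and L. Stougie. The traveling salesman problem on cubic and subcubic graphs. arXiv:1107.1052.
4. K. Diks and P. Stańczyk. Perfect matching for biconnected cubic graphs in $O(n\log^2 n)$ time. *Proc. SOFSEM 2010*.
5. Z. Dvořák, D. Král' and B. Mohar. Graphic TSP in cubic graphs. arXiv:1608.07568.
6. P. Gawrychowski and M. Wasylkiewicz. Finding perfect matchings in bridgeless cubic multigraphs without dynamic (2-)connectivity. arXiv:2405.03856.
7. M. Gopi and D. Eppstein. Single-strip triangulation of manifolds with arbitrary topology. *Computer Graphics Forum* 23(3) (2004), 371–379. arXiv:cs/0405036.
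8. T. Mömke and O. Svensson. Approximating graphic TSP by matchings. *Proc. FOCS 2011*.
9. J. M. Schmidt. A simple test on 2-vertex- and 2-edge-connectivity. *Inform. Process. Lett.* 113 (2013), 241–244. arXiv:1209.0700.
10. A. Sebő and J. Vygen. Shorter tours by nicer ears. *Combinatorica* 34 (2014), 597–629. arXiv:1201.1870.
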